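# Testing the Unified Origin of an Extra $Z'$ at Future Colliders

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The ratios $R_1$ and $R_2$ of the down-type and up-type quark widths of a $Z'$ to its charged-lepton width were proposed as a test of $E_6$ and $SO(10)$, with the prediction $R_1=3$. Kinetic mixing spoils this prediction. We replace it by conditions that are necessary and sufficient for arbitrary kinetic mixing. From $R_1$, $R_2$ and the lepton asymmetry we form four lengths. They can come from an $SU(5)$-invariant charge, with any family dependence and flavor violation, if and only if they are the sides of a quadrilateral. They can come from a family-universal $E_6$ boson if and only if the quadrilateral can be laid flat on a line. No quark asymmetry is needed. We also find the exact regions allowed in the $(R_1,R_2)$ plane, and two optimal inequalities whose violation requires new charged fermions to cancel anomalies.

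PACS Nos.: 12.10.Dm, 12.60.Cn, 14.70.Pw

---

The quarks and leptons of one family fill complete multiplets of $SU(5)$, and unified groups of higher rank bring with them an extra neutral gauge boson $Z'$.$^{1}$ If such a boson is found, one will ask whether its couplings are those of a unified theory. Mohapatra$^{2}$ proposed to decide this with two flavor-tagged ratios of quark to lepton widths, $R_1$ and $R_2$, and observed that $R_1=3$ for the usual $E_6$ and $SO(10)$ bosons. Godfrey and Martin$^{3}$ showed that these ratios can separate benchmark models at a hadron collider. A recent muon-collider study$^{4}$ compares family-universal benchmarks using all leptonic and hadronic channels.

Excluding benchmarks does not exclude a group. Kinetic mixing$^{5}$ adds to the $Z'$ charge a multiple of hypercharge, which depends on the spectrum up to the unification scale and can be large.$^{6}$ Rizzo$^{7}$ surveyed 202 spectra and pointed out the resulting danger of misidentification.

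The closest earlier work to ours is that of del Aguila, Cvetič and Langacker,$^{8}$ who found linear relations among the chiral couplings that characterize $E_6$ and $SO(10)$ for any such mixing. Their tests assume family universality and use the separate left- and right-handed quark couplings. Carena et al.$^{9}$ analyzed several one-parameter families in a plane of up- and down-quark couplings. Zhang and Cai$^{10}$ gave a linear sum rule, involving the neutrino width, for family-universal anomaly-free charges.

In this letter we determine exactly which tagged rates a unified $Z'$ can have. We allow any kinetic mixing and any family structure, and we use no information on quark chirality. Each condition comes with a converse, so it cannot be strengthened without more observables or more assumptions. The linear relations from which we start are those of Ref. 8, extended to matrices. To our knowledge the conditions on rates derived from them, and the anomaly bounds at the end, are new.

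We write the known fermions as left-handed fields $f=Q,u^c,d^c,L,e^c$, with hypercharges $Y=\frac16,-\frac23,\frac13,-\frac12,1$. Their interaction with the $Z'$ is

$$
\mathcal L=-Z'_\mu\sum_f \bar f\gamma^\mu z_f f ,\qquad z_f=q,\;u,\;d,\;\ell,\;e . \tag{1}
$$

The five couplings are Hermitian $3\times3$ matrices in family space. We regard them as vectors in a real Euclidean space with

$$
z\cdot z'=\tfrac13\,{\rm Tr}\,(zz'),\qquad |z|^2=z\cdot z . \tag{2}
$$

Family-universal couplings are multiples of the unit matrix, and we identify them with real numbers.

We use Born widths, with the common QCD factor divided out of the quark modes. We neglect electroweak-breaking effects, namely the masses of the known fermions and $Z$–$Z'$ mass mixing. Summed over families, with flavor-changing modes included, the widths are

$$
\Gamma_d=3\Gamma_0(|q|^2+|d|^2),\qquad
\Gamma_u=3\Gamma_0(|q|^2+|u|^2),\qquad
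\Gamma_\ell=\Gamma_0(|\ell|^2+|e|^2), \tag{3}
$$

where $\Gamma_0=M_{Z'}/8\pi$. Being traces, they are unchanged by the rotations to the mass basis. We assume $\Gamma_\ell\neq0$ and take as observables

$$
R_1=\frac{\Gamma_d}{\Gamma_\ell}\equiv3x,\qquad
R_2=\frac{\Gamma_u}{\Gamma_\ell}\equiv3y,\qquad
A=\frac{|\ell|^2-|e|^2}{|\ell|^2+|e|^2}. \tag{4}
$$

For universal couplings $R_1$ and $R_2$ are the $b\bar b$ and $t\bar t$ ratios of Ref. 2, and $A$ is the lepton left-right asymmetry, measurable through $\tau$ polarization. None of the three depends on the total width. Unless stated otherwise we scale the couplings so that $D\equiv|\ell|^2+|e|^2=1$. Then $|\ell|^2=(1+A)/2$ and $|e|^2=(1-A)/2$.

We call a $Z'$ *of $SU(5)$ type* if it couples to $X+\kappa Y$, where $\kappa$ is any real number and $X$ commutes with $SU(5)$. Thus $X$ acts as an arbitrary Hermitian matrix $X_{10}$ on the three $\mathbf{10}$'s and as another, $X_5$, on the three $\bar{\mathbf 5}$'s. The running and mixing of the abelian gauge couplings change only the coefficients of the generators, so they do not lead out of this class. With $t=5\kappa/6$ times the unit matrix, the definition is equivalent to

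$$
q=e-t,\qquad u=e-2t,\qquad d=\ell+t, \tag{5}
$$

with $\ell$, $e$ and $t$ free.

The $E_6$ generators $\chi$ and $\psi$ have $(X_{10},X_5)\propto(-1,3)$ and $(1,1)$. The family-universal members of the class are therefore precisely the combinations of $\chi$, $\psi$ and $Y$. We call these *$E_6$ bosons*, and we call the combinations of $\chi$ and $Y$ *$SO(10)$ bosons*.

The value of $\kappa$ matters in practice. In the normalization of Ref. 7 the $\eta$ model has $(q,u,d,\ell,e)\propto(2,2,-1,-1,2)+6\delta Y$, which gives

$$
R_1=\frac{3(1+\delta^2)}{(1+3\delta)^2}. \tag{6}
$$

Already the minimal supersymmetric model of Ref. 6 has $\delta\simeq-0.11$, and hence $R_1\simeq6.8$. The criterion $R_1=3$ would wrongly reject it.

We propose instead to form the four lengths

$$
\begin{aligned}
L_1&=15\sqrt{\frac{1+A}{2}}, &\qquad L_2&=5\sqrt{R_1-\frac{R_2}{3}+\frac{5+7A}{2}},\\
L_3&=\sqrt{\frac{5R_2}{3}-\frac{1-A}{2}}, & L_4&=3\sqrt{\frac{1-A}{2}} .
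\end{aligned} \tag{7}
$$

Our main result is the following. *A triple $(R_1,R_2,A)$ is produced by some $Z'$ of $SU(5)$ type if and only if the $L_i$ are real and are the sides of a possibly degenerate quadrilateral,*

$$
2\max_i L_i\;\le\;L_1+L_2+L_3+L_4 . \tag{8}
$$

*It is produced by some $E_6$ boson if and only if the $L_i$ are real and, for some signs $\epsilon_i=\pm1$,*

$$
\epsilon_1L_1+\epsilon_2L_2+\epsilon_3L_3+\epsilon_4L_4=0 . \tag{9}
$$

To prove necessity we insert (5) in the quark widths:

$$
\begin{aligned}
N_1&\equiv|q|^2+|d|^2=|\ell|^2+|e|^2+2\,t\cdot(\ell-e)+2|t|^2,\\
N_2&\equiv|q|^2+|u|^2=2|e|^2-6\,t\cdot e+5|t|^2 .
\end{aligned} \tag{10}
$$

All dependence on the unknown $t$ can be collected into two squares,

$$
|t+3\ell|^2=3N_1-N_2+6|\ell|^2-|e|^2,\qquad
|5t-3e|^2=5N_2-|e|^2 . \tag{11}
$$

For $D=1$ we have $N_1=x$ and $N_2=y$, so the right-hand sides are $L_2^2/25$ and $L_3^2$. The vectors

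$$
V_1=15\ell,\qquad V_2=-5(t+3\ell),\qquad V_3=5t-3e,\qquad V_4=3e \tag{12}
$$

therefore have lengths $L_1,\dots,L_4$. Their sum is zero, and (8) follows from the triangle inequality. For universal couplings each $V_i$ is a real number $\epsilon_iL_i$, which gives (9).

Conversely, suppose that the $L_i$ are real and obey (8). Then $|L_1-L_2|\le L_3+L_4$ and $|L_3-L_4|\le L_1+L_2$. The intervals $[\,|L_1-L_2|,\,L_1+L_2]$ and $[\,|L_3-L_4|,\,L_3+L_4]$ thus have a common point, which we take to be $5t$.

Consider the plane spanned by the orthonormal matrices $\mathbf 1$ and ${\rm diag}(1,1,-2)/\sqrt2$. In it we can erect on the base $5t\,\mathbf 1$ one triangle with remaining sides $L_1,L_2$, and another with remaining sides $L_3,L_4$. That is, there are matrices $\ell$ and $e$ with

$$
|15\ell|=L_1,\qquad |5t+15\ell|=L_2,\qquad |5t-3e|=L_3,\qquad |3e|=L_4 . \tag{13}
$$

Define $q,u,d$ by (5). The first and last equalities in (13) give $D=1$ and the prescribed $A$. By (11), the third gives the prescribed $R_2$, and the second then gives the prescribed $R_1$. If (9) holds, (13) is solved by the real numbers

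$$
\ell=\frac{\epsilon_1L_1}{15},\qquad e=\frac{\epsilon_4L_4}{3},\qquad t=\frac{\epsilon_3L_3+\epsilon_4L_4}{5}, \tag{14}
$$

which define an $E_6$ boson. This completes the proof.

Solving (9) for $R_1$ gives the prediction that takes the place of $R_1=3$:

$$
R_1=\frac{R_2}{3}-\frac{5+7A}{2}+\frac{(L_1\pm L_3\pm L_4)^2}{25}. \tag{15}
$$

The two signs are independent, so a measurement of $R_2$ and $A$ leaves at most four values of $R_1$. When one of them is observed, (14) reconstructs every compatible set of couplings, including the kinetic mixing. For $t=0$ the sides are equal in pairs, $L_1=L_2$ and $L_3=L_4$. This is equivalent to $R_2=3(1-A)$ together with $R_1=3$, the case found in Ref. 2.

There are thus three possible outcomes. If (9) holds, the data are those of an $E_6$ boson. If (8) holds but (9) fails, a boson of $SU(5)$ type is possible only with family-dependent charges. If (8) fails, or a length is imaginary, the whole class is excluded.

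Tables 1 and 2 illustrate these outcomes. The models $S^{(4)}$, $S^{(5)}$ and $S^{(7)}$ of Ref. 2 have $R_1$ far from 3, yet they satisfy (9). The models $S^{(6)}$ and $S^{(9)}$ both have $R_1=R_2=3$, but only the first satisfies (9).

We next suppose that only $R_1$ and $R_2$ are known. For real $\alpha,\beta$ with $s\equiv2\alpha+5\beta>0$, define

$$
\lambda(\alpha,\beta)=\frac{2\alpha^2+8\alpha\beta+\beta^2-\sqrt{\beta^2(2\alpha-\beta)^2+4\alpha^2(\alpha+3\beta)^2}}{2s}. \tag{16}
$$

*The $E_6$ bosons and the bosons of $SU(5)$ type fill the same region of the $(R_1,R_2)$ plane. It is the convex set on which*

$$
\alpha R_1+\beta R_2\ \ge\ 3\lambda(\alpha,\beta)\qquad\text{whenever }\ 2\alpha+5\beta>0 . \tag{17}
$$

For necessity we complete the square in (10):

$$
\begin{aligned}
\alpha N_1+\beta N_2={}&s\left|t+\frac{\alpha\ell-(\alpha+3\beta)e}{s}\right|^2\\
&+\frac{\alpha(\alpha+5\beta)|\ell|^2+2\alpha(\alpha+3\beta)\,\ell\cdot e+(\alpha^2+3\alpha\beta+\beta^2)|e|^2}{s}.
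\end{aligned} \tag{18}
$$

The second line is a quadratic form in $(\ell,e)$ whose $2\times2$ matrix has smallest eigenvalue $\lambda$. Applying this bound to each component of the vectors gives $\alpha N_1+\beta N_2\ge\lambda D$, which is (17). Equality is reached by real numbers $(\ell,e,t)$ with $D=1$: take $(\ell,e)$ to be the eigenvector, and choose $t$ so that the first line vanishes.

For sufficiency we use the theorem of Finsler and Calabi.$^{11}$ It states that if two real quadratic forms in $n\ge3$ variables have no common zero other than the origin, then some real linear combination of them is positive definite.

Suppose that no $E_6$ boson gives the point $(x,y)$, and consider the forms $F_1=N_1-xD$ and $F_2=N_2-yD$ in the three real variables $(\ell,e,t)$. A common zero with $D\neq0$ would be such a boson. A common zero with $D=0$ has $\ell=e=0$ and $F_1=2t^2=0$, so it is the origin. Hence some $\alpha F_1+\beta F_2$ is positive definite. Evaluating it at $(0,0,1)$ gives $s>0$. Evaluating it at the minimizer found above gives $\lambda>\alpha x+\beta y$. The point therefore violates (17), as was to be shown.

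The choices $(\alpha,\beta)=(1,2)$, $(-1,1)$ and $(3,-1)$ give three simple bounds, each of them attained:

$$
R_1+2R_2\ge1,\qquad R_1\le R_2+5,\qquad R_2\le3R_1+18 . \tag{19}
$$

We also see that within the $SU(5)$ class the two family-summed ratios can never reveal family dependence. It is the asymmetry $A$ that separates (8) from (9).

For $SO(10)$ the two ratios already obey an equality. Here $X_5=-3X_{10}$, so that $\ell=-3q$ and $t=e+\ell/3$. Equation (10) becomes $x=1+\frac89\ell^2+\frac83\ell e$ and $y=1-\frac49\ell^2+\frac43\ell e$, or equivalently

$$
R_1+2R_2-9=16\,\ell e,\qquad 3R_1-6R_2+1=8(\ell^2-e^2)=8A . \tag{20}
$$

With $(\ell,e)=(\cos\phi,\sin\phi)$ the right-hand sides are $8\sin2\phi$ and $8\cos2\phi$. Therefore *the $SO(10)$ bosons trace out exactly the ellipse*

$$
(R_1+2R_2-9)^2+(3R_1-6R_2+1)^2=64 . \tag{21}
$$

Each point of the ellipse fixes all five couplings up to a common factor. On it $R_1=(13+12\sin2\phi+4\cos2\phi)/3$, so $R_1$ covers the whole interval between $(13\mp4\sqrt{10})/3$, that is, from $0.12$ to $8.55$. Since $\chi$ and $Y$ span the same space as $B-L$ and $Y$, Eq. (21) also holds for left-right symmetric models and for the nonexotic bosons of Ref. 12.

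So far the light fermions have formed complete $SU(5)$ multiplets. In $E_6$ this can fail, because $d^c$ and $L$ may mix by different angles with exotic fields that have the same standard-model quantum numbers. Part of the quadrilateral survives even then.

Let the matter consist of any number of $\mathbf{27}$'s and $\overline{\mathbf{27}}$'s. Fields with the quantum numbers of $Q$, $u^c$ and $e^c$ occur only in the $SU(5)$ decuplet of a $\mathbf{27}$. Hence $u=2q-e$ still holds, and with it $L_3=|2e-5q|$. The triangle inequality and $|q|^2\le x$ show that *for arbitrary mixing with the exotic fields, $L_3$ is real and*

$$
\left|L_3-\tfrac23L_4\right|\le5\sqrt{R_1/3}. \tag{22}
$$

This condition is also sufficient if the mixing angles are free. Given a triple with $|A|\le1$ that obeys it, take

$$
e=\frac{L_4}{3},\qquad \ell=\frac{L_1}{15},\qquad q=\frac{2e-L_3}{5},\qquad u=2q-e,\qquad d=\sqrt{x-q^2}. \tag{23}
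$$

These numbers are real by (22), and they reproduce the triple. The values of $q$ and $e$ fix $X_{10}$ and $\kappa$ but leave $X_5$ free. The two $\bar{\mathbf 5}$'s of a $\mathbf{27}$ have charges $X_5$ and $-X_{10}-X_5$, so a light mixture with angle $\theta$ has coupling $X_5\cos^2\theta-(X_{10}+X_5)\sin^2\theta+\kappa Y$. For large enough $X_5$, one angle for $d^c$ and another for $L$ give the required $d$ and $\ell$.

If $A$ is not measured, (22) gives $5y-|e|^2\le(2|e|+5\sqrt x)^2$ with $|e|\le1$, and so

$$
R_2\le5R_1+4\sqrt{3R_1}+3 . \tag{24}
$$

Finally, the two ratios carry information that does not depend on unification. Let the five matrices in (1) be arbitrary. The known fermions contribute $3\mathcal A$ to the photon–$Z'$–$Z'$ anomaly, where$^{9,12}$

$$
\mathcal A=|q|^2-2|u|^2+|d|^2-|\ell|^2+|e|^2 . \tag{25}
$$

The rates do not determine $\mathcal A$, but they bound it, because

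$$
x-2y-1=\mathcal A-2|q|^2-2|e|^2,\qquad
2y-3x-1=-\mathcal A-2|d|^2-2|\ell|^2 . \tag{26}
$$

Consequently, *if the anomalies cancel among the fermions and there are no new electrically charged fermions, then for any family structure*

$$
R_1\le2R_2+3,\qquad 2R_2\le3R_1+3 . \tag{27}
$$

*With real charges allowed, anomaly cancellation imposes no further restriction on $(R_1,R_2)$.*

To prove the second statement, take $x,y\ge0$ obeying (27). Set $A=\max(-1,\,x-2y)$ and

$$
\ell^2=\frac{1+A}{2},\quad e^2=\frac{1-A}{2},\quad u^2=\frac{x-A}{2},\quad q^2=\frac{2y-x+A}{2},\quad d^2=\frac{3x-2y-A}{2}. \tag{28}
$$

The first inequality in (27) ensures $e^2\ge0$ and the second ensures $d^2\ge0$. The other three squares are nonnegative by the choice of $A$. These numbers reproduce $x$ and $y$ and give $\mathcal A=0$. Now multiply each coupling by ${\rm diag}(1,-1,0)$. The ratios are unchanged, and all anomalies linear or cubic in the new charge cancel between the families. The only remaining one is (25), which vanishes.

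With enough new fermions any $Z'$ couplings can be made anomaly free.$^{13}$ A violation of (27) tells us how strongly those fermions must couple. Let $k$ run over the fermion-pair modes that contain at least one new fermion. Let $Q_k$ be the fermion's electric charge, $C_k$ the color factor, and $g_{Lk},g_{Rk}$ the couplings. Cancellation requires $\sum_kC_kQ_k(|g_{Lk}|^2-|g_{Rk}|^2)=-3\mathcal A$. For massless decay products the mode $k$ would have the width $\Gamma^0_k=\frac13\Gamma_0C_k(|g_{Lk}|^2+|g_{Rk}|^2)$. Together with (26) this gives

$$
\sum_k|Q_k|\,\frac{\Gamma_k^0}{\Gamma_\ell}\ \ge\ |\mathcal A|\ \ge\ \tfrac13\max\left(R_1-2R_2-3,\ \ 2R_2-3R_1-3\right). \tag{29}
$$

For example, the $\eta$ model with $\delta=-1/9$ has $2R_2-3R_1-3=34/15>0$. Its quark and lepton rates alone would show that new charged fermions are needed, even if these were too heavy to be produced.

All the results above are exact statements about the widths (3). The converse statements construct couplings. They do not construct a Higgs sector or a spectrum that generates a given $\kappa$, and a particular model may occupy a smaller region. We have not simulated backgrounds or tagging efficiencies, which are studied in Refs. 3 and 4, and a comparison with data must include top-mass and electroweak corrections. Within these limits, Eqs. (8), (9), (17) and (21) are the complete tests of the $SU(5)$, $E_6$ and $SO(10)$ classes that the stated observables allow.

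**References and Footnotes**

**[1]** For reviews see J. L. Hewett and T. G. Rizzo, Phys. Rep. **183**, 193 (1989); P. Langacker, Rev. Mod. Phys. **81**, 1199 (2009).

**[2]** P. K. Mohapatra, Mod. Phys. Lett. A **8**, 771 (1993), hep-ph/9212259.

**[3]** S. Godfrey and T. A. W. Martin, Phys. Rev. Lett. **101**, 151803 (2008), arXiv:0807.1080.

**[4]** V. Bhatt, I. M. Lewis, K. Mękała and J. Reuter, arXiv:2612.31015.

**[5]** B. Holdom, Phys. Lett. B **166**, 196 (1986); F. del Aguila, G. D. Coughlan and M. Quirós, Nucl. Phys. B **307**, 633 (1988).

**[6]** K. S. Babu, C. Kolda and J. March-Russell, Phys. Rev. D **54**, 4635 (1996). The value $\delta\simeq-0.11$ is confirmed in Ref. 7.

**[7]** T. G. Rizzo, Phys. Rev. D **59**, 015020 (1999), hep-ph/9806397.

**[8]** F. del Aguila, M. Cvetič and P. Langacker, Phys. Rev. D **52**, 37 (1995), hep-ph/9501390. Eliminating $t$ from our Eq. (5) for universal couplings gives the first two relations in their Eq. (9). Their third relation is $\ell=-3q$.

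**[9]** M. Carena, A. Daleo, B. A. Dobrescu and T. M. P. Tait, Phys. Rev. D **70**, 093009 (2004), hep-ph/0408098.

**[10]** Y. Zhang and Z. Cai, arXiv:1106.0163.

**[11]** P. Finsler, Comment. Math. Helv. **9**, 188 (1937); E. Calabi, Proc. Amer. Math. Soc. **15**, 844 (1964).

**[12]** T. Appelquist, B. A. Dobrescu and A. R. Hopper, Phys. Rev. D **68**, 035012 (2003).

**[13]** P. Batra, B. A. Dobrescu and D. Spivak, J. Math. Phys. **47**, 082301 (2006), hep-ph/0510181.

**Table 1:** Unnormalized couplings of the left-handed fields for some family-universal models, with $D=\ell^2+e^2$. The labels $S^{(i)}$ follow Ref. 2.

| Model | $q$ | $u$ | $d$ | $\ell$ | $e$ | $D$ |
|---|---|---|---|---|---|---|
| $\chi$ | −1 | −1 | 3 | 3 | −1 | 10 |
| $\eta$, $\delta=-1/9$ | 17 | 22 | −11 | −6 | 12 | 180 |
| $S^{(4)}$ | 0 | 1 | 0 | 1 | −1 | 2 |
| $S^{(5)}$ | 1 | −2 | 1 | −2 | 4 | 20 |
| $S^{(6)}$ | 0 | 1 | −1 | 0 | −1 | 1 |
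| $S^{(7)}$ ($B-L$) | 1 | −1 | −1 | −3 | 3 | 18 |
| $S^{(9)}$ | 1 | 0 | 0 | 1 | 0 | 1 |
| $9B-L$ | 3 | −3 | −3 | −1 | 1 | 2 |

**Table 2:** The quadrilateral test applied to the models of Table 1. For $S^{(7)}$ the charges give $R_1=R_2=1/3$, where Ref. 2 lists 0.30.

| Model | $R_1$ | $R_2$ | $A$ | $\sqrt D\,(L_1,L_2,L_3,L_4)$ | Eq. (8) | Eq. (9) |
|---|---|---|---|---|---|---|
| $\chi$ | 3 | 3/5 | 4/5 | $(45,45,3,3)$ | holds | $45+3=45+3$ |
| $\eta$, $\delta=-1/9$ | 41/6 | 773/60 | −3/5 | $(90,115,61,36)$ | holds | $90+61=115+36$ |
| $S^{(4)}$ | 0 | 3/2 | 0 | $(15,10,2,3)$ | holds | $15=10+2+3$ |
| $S^{(5)}$ | 3/10 | 3/4 | −3/5 | $(30,15,3,12)$ | holds | $30=15+3+12$ |
| $S^{(6)}$ | 3 | 3 | −1 | $(0,5,2,3)$ | holds | $5=2+3$ |
| $S^{(7)}$ | 1/3 | 1/3 | 0 | $(45,35,1,9)$ | holds | $45=35+1+9$ |
| $S^{(9)}$ | 3 | 3 | 1 | $(15,10\sqrt2,\sqrt5,0)$ | holds | fails |
| $9B-L$ | 27 | 27 | 0 | $(15,5\sqrt{41},\sqrt{89},3)$ | fails | fails |
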